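\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathptmx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pos}{pos}

\title{Complex Tilings from Ternary Digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Durand, Levin and Shen found a tile set that tiles the plane, but only in such a way that each $(n\times n)$-square has Kolmogorov complexity at least $n$. They also showed that no tile set can force more than $O(n)$. We give a short self-contained proof of both facts. It needs neither Robinson's squares nor self-simulating tiles. A rule about the last nonzero ternary digit sorts rows and columns into ranks, and each rank stores one step of a single computation. The sequence to be checked slides sideways, so that the computation meets its letters in the right order. The construction also reproves the simulation of effectively closed one-dimensional subshifts by tilings.

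\medskip\noindent
Keywords: tilings, Kolmogorov complexity, Toeplitz sequences, effective subshifts
\end{abstract}

\section{Introduction}

Finitely many local constraints can force a configuration of the plane to be very irregular. Berger~\cite{berger} showed that they can exclude all periodic configurations, and Hanf and Myers~\cite{hanf,myers} that they can exclude all computable ones. Durand, Levin and Shen~\cite{dls} determined how much information they can force into a finite region.

We use their terminology. A \emph{tile} is a quadruple of colors, one for each side of a unit square. For a finite set $\tau$ of tiles, a \emph{$\tau$-tiling} places a tile of $\tau$ in every cell of $\Z^2$ so that neighbors agree on their common side. The set $\tau$ is a \emph{palette} if at least one $\tau$-tiling exists. The main theorem of~\cite{dls} says that a palette can force linear complexity on all $(n\times n)$-squares, and cannot force more.

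The hard part is the lower bound. The plan of~\cite{dls}, which we keep, is to write a letter on each column and to prohibit words of low complexity. These words can only be enumerated, with no computable bound on the time. So the tiling has to contain an unbounded computation, and this computation must have access to every group of adjacent columns.

In~\cite{dls} this is done with a hierarchy of squares in the style of Robinson~\cite{robinson}. The hierarchy hosts infinitely many machines, which restart themselves and request letters from one another. Aubrun and Sablik~\cite{as} developed this approach into a simulation of every effectively closed subshift, improving a result of Hochman~\cite{hochman} by one dimension. The simplest proof known to us is that of Durand, Romashchenko and Shen~\cite{drs,drs-subshifts}; see~\cite{cgpv} for a recent general form of their method. It builds a tile set that simulates itself, lets the zoom factor grow, delegates single letters to macro-tiles of each level, and then assembles the letters into groups. An extra device covers words that cross an infinite fault line.

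\medskip
The aim of this paper is to do without these mechanisms. Our tiles have three layers, and all their rules are listed explicitly.
\begin{enumerate}
\item Columns and diagonals carry signs. They allow a row of rank $k$ (the $3$-adic valuation of its number) to recognize the columns of ranks $k$ and $k+1$.
\item The columns of rank $k$ store the $k$th configuration of one Turing machine, with the tape encoded by two densities. The rows of rank $k$ check one step of this machine.
\item The machine prints the forbidden words, one letter per step. Wires going from rank to rank compare these letters with the input sequence, which is shifted from row to row by a fixed rule.
\end{enumerate}
There are no computation zones, so no time or space bounds have to be checked. Fault lines need no separate treatment.

Several ingredients are borrowed. Aanderaa and Lewis~\cite{al} enforced sequences of last nonzero digits by comparing them under all shifts, and attached data to their scales; see also~\cite{jv,gt}. Our first layer is a variation on their idea. Writing the $k$th state of a machine on the $k$th level of such a sequence appears, for example, in~\cite{ch}, where the simulation theorem is used to enforce it. Representing numbers by averages and verifying affine maps with bounded carries is due to Kari~\cite{kari96,kari07}. His application to Turing machines relies on Hooper's immortality theorem~\cite{hooper}, which we avoid because rank $0$ fixes the initial configuration. What we have not seen elsewhere is the three-sign rule of the first layer, the sliding input of the third, and the way the layers are combined.

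The simplicity has a price: our tiles detect a forbidden word only at a scale doubly exponential in the time needed to print it. Hence we do not recover the polynomial bounds of the finitary supplement in~\cite[Theorem~2]{dls}, nor the tolerance to errors achieved in~\cite{drs}.

\section{The Main Results}

Colors are binary strings. Finite arrays of tiles are encoded in a fixed computable way, the same for all palettes. We write $\K$ for Kolmogorov complexity, plain or prefix. For the lower bound we use only that the set $\{Q:\K(Q)<n\}$ is enumerable uniformly in $n$ and has fewer than $2^n$ elements.

\begin{theorem}[\cite{dls}]\label{main}\mbox{}
\begin{enumerate}
\item\label{upper} Every palette has a tiling whose $(n\times n)$-squares all have complexity $O(n)$.
\item\label{lower} For some palette, every $(n\times n)$-square of every tiling has complexity at least $n$, for all $n\ge1$.
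\end{enumerate}
\end{theorem}

As in~\cite{dls}, item~\ref{lower} extends to connected patterns of diameter $n$ (Section~\ref{sec:patterns}). We obtain item~\ref{lower} from the following statement, for which we also give a complete proof. A sequence \emph{avoids} a set $F$ of words if none of its substrings belongs to $F$.

\begin{theorem}[\cite{as,drs,drs-subshifts}]\label{sim}
Let $F$ be an enumerable set of nonempty words over a finite alphabet $\Sigma$. There are a finite tile set $\tau$ and a map from colors to $\Sigma$ with the following property. Give each tile the letter of its bottom color. Then in every $\tau$-tiling the letters are constant along columns, and the sequences in $\Sigma^{\Z}$ obtained in this way are exactly those that avoid $F$.
\end{theorem}

Section~\ref{sec:upper} proves the upper bound, and Section~\ref{sec:reduction} derives the lower bound from Theorem~\ref{sim}. Sections~\ref{sec:skeleton}, \ref{sec:machine} and~\ref{sec:input} prove Theorem~\ref{sim}, one layer in each section.

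\section{Proof: the Upper Bound}\label{sec:upper}

As in~\cite{dls}, we make the border of a square determine its interior. The exchange argument that is used there to count squares does this in one step.

\begin{proof}[Proof of Theorem~\ref{main}.\ref{upper}]
Order the tiles of the palette, and compare tilings of a finite square lexicographically, reading the cells row by row. Let $T_N$ be the first tiling of $[-N,N]^2$. Every $(n\times n)$-subsquare of $T_N$ is the first tiling of an $(n\times n)$-square with its border colors. Otherwise we could substitute an earlier one and get a tiling earlier than $T_N$. So the subsquare can be computed from its $4n$ border colors, and its complexity is at most $Cn$, where $C$ depends only on the palette.

Some subsequence of the $T_N$ converges cell by cell to a tiling of the plane. Each square of this tiling occurs in some $T_N$.
\end{proof}

\section{Proof: From Forbidden Words to Complex Squares}\label{sec:reduction}

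\subsection{Avoidance Lemma}

The next lemma replaces the complexity lemma of~\cite{dls}. It is a case of a criterion of Miller~\cite{miller}, and the proof is a standard count; see~\cite{rosenfeld}.

\begin{lemma}\label{avoid}
Let $|\Sigma|=4b$, and let $F$ be a set of nonempty words with at most $b^n$ words of each length $n$. Then some sequence in $\Sigma^{\Z}$ avoids $F$.
\end{lemma}

\begin{proof}
Let $N_n$ be the number of words of length $n$ that avoid $F$, so $N_0=1$. We show by induction that $N_{n+1}\ge 2bN_n$. Append a letter to a word of length $n$ that avoids $F$. If the result does not avoid $F$, it consists of a word of length $n+1-\ell$ that avoids $F$, followed by a word of $F$ of length $\ell$. By induction $N_{n+1-\ell}\le(2b)^{1-\ell}N_n$, so
\[
N_{n+1}\ \ge\ 4bN_n-\sum_{\ell=1}^{n+1}b^\ell(2b)^{1-\ell}N_n\ \ge\ 2bN_n .
\]
Thus arbitrarily long words avoid $F$, and compactness gives a bi-infinite sequence.
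\end{proof}

\subsection{Squares}

\begin{proof}[Proof of Theorem~\ref{main}.\ref{lower} from Theorem~\ref{sim}]
Let $\Sigma=\{0,1\}^3$. For any $(n\times n)$-array $Q$ of tiles, define $w(Q)\in\Sigma^n$ by reading the first three bits of each color on the bottom border (padded with zeros if necessary). This function is computable and does not refer to any palette. The set
\[
F=\{\,w(Q) : Q \text{ is an $(n\times n)$-array},\ n\ge1,\ \K(Q)<n\,\}
\]
is enumerable and has fewer than $2^n$ words of length $n$. Take the tile set given by Theorem~\ref{sim}, and rename its colors so that each begins with its letter. By Lemma~\ref{avoid} with $b=2$, it is a palette. If $Q$ is an $(n\times n)$-square in one of its tilings, then $w(Q)\notin F$, and so $\K(Q)\ge n$.
\end{proof}

\subsection{Connected Patterns}\label{sec:patterns}

Let $\Sigma=\{0,1\}^4$. For a finite connected pattern $P$, let $n$ be the longer side of its bounding rectangle, so that the diameter of $P$ is at most $2n$. If $P$ meets $n$ columns, form $w(P)\in\Sigma^n$ from the first four bits of the lowest bottom color in each column. Otherwise use the leftmost left color in each of the $n$ rows. Forbid $w(P)$ whenever $\K(P)<2n$. Lemma~\ref{avoid} applies with $b=4$.

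Now take the product of the tile set of Theorem~\ref{sim} with its mirror image in the diagonal. Name the colors so that bottom colors begin with the letter of the column, and left colors with the letter of the row. In any tiling both sequences of letters avoid the forbidden words. Hence every connected pattern has complexity at least $2n$, and so at least its diameter.

\section{Proof: the Ternary Skeleton}\label{sec:skeleton}

We turn to Theorem~\ref{sim}. It is convenient to label cells by elements of a finite set and to impose rules on nearby labels; these are converted into tiles in Section~\ref{sec:tiles}. Unless stated otherwise, a \emph{labeling} obeys all the rules introduced so far. The cell $(i,j)$ lies in column $i$ and row $j$. A value is \emph{carried} by a line if a rule requires all cells of the line to store the same value.

Write a nonzero integer as $i=3^ku$ with $3\nmid u$. Its \emph{rank} is $k$. Its \emph{sign} $s(i)$ is $+1$ if $u\equiv1\pmod3$, and $-1$ otherwise. Put $\rank0=\infty$ and $s(0)=+1$. For $i\neq0$ we have $s(3i)=s(i)$ and $s(2i)=s(-i)=-s(i)$. Adding a number of higher rank to $i$ changes neither its rank nor its sign. In particular, $s$ makes sense for nonzero residues modulo $3$ or $9$.

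The sequence $s$ determines its own phase:
\begin{equation}\label{phase}
\text{if $s(t)=s(t+h)$ whenever $3^e\nmid t$ and $3^e\nmid t+h$, then $3^e\mid h$.}
\end{equation}
Indeed, if $3^e\nmid h$, then $t=h$ is a counterexample.

\subsection{Three Signs}

The idea is that the signs of $i-j$, $i$ and $i+j$ coincide exactly when $\rank i<\rank j$ (for $j\ne0$). By comparing them, a row can skip all columns of smaller rank.

Each column carries a sign $a(i)$. Each diagonal $i+j=\text{const}$ carries a sign $b(i+j)$, and each diagonal $i-j=\text{const}$ carries a sign $c(i-j)$. A cell is \emph{active} if its three signs $a,b,c$ are not all equal.

\begin{description}
\item[Rule 1.] Each cell stores \emph{coordinates} $(\bar\imath,\bar\jmath)$ modulo $3$. They increase by $(1,0)$ with a step to the right and by $(0,1)$ with a step up. We require $a=s(\bar\imath)$, $b=s(\bar\imath+\bar\jmath)$ and $c=s(\bar\imath-\bar\jmath)$. Each equation is imposed only when the argument of $s$ is nonzero modulo $3$.
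\item[Rule 2.] Each row carries a residue $m$ modulo $9$ that is not divisible by $3$. Each cell stores a \emph{counter} $z$ modulo $9$. Its right neighbor has counter $z+1$ if the cell is active, and $z$ otherwise. In an active cell we require $a=s(z)$, $b=s(z+m)$ and $c=s(z-m)$. Each equation is imposed only when the argument of $s$ is nonzero modulo $9$.
\end{description}

For $r\ge1$, a labeling is \emph{$r$-standard} if the stored coordinates agree with the true ones modulo $3$, and $a(t)=b(t)=c(t)=s(t)$ for all $t$ of rank less than $r$.

\begin{lemma}\label{row}
In an $r$-standard labeling, consider a row $j=3^ku$ with $3\nmid u$ and $k<r$. Its active cells are the cells $(3^kt,j)$, $t\in\Z$. The counter at $(3^kt,j)$ is $t+\delta$ for some constant $\delta$. We have $\delta\equiv0$ and $m\equiv u$ modulo $3$, and also modulo $9$ if $k\le r-2$.
\end{lemma}

\begin{proof}
If $\rank i<k$, then $i$ and $i\pm j$ have the same rank and sign, so $(i,j)$ is not active. If $i=3^kt$, then $t-u$, $t$ and $t+u$ cover all residues modulo $3$. So two of the numbers $i-j$, $i$, $i+j$ have rank $k$ and opposite signs, and the cell is active. The form of the counter now follows from Rule~2.

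Let $e\in\{1,2\}$ with $k+e\le r$. By Rule~2,
\[
s(t)=a(3^kt)=s(t+\delta),\qquad s(t)=b(3^kt)=s(t-u+\delta+m),
\]
each whenever the two arguments of $s$ are not divisible by $3^e$. By~\eqref{phase}, $3^e$ divides $\delta$ and $\delta+m-u$.
\end{proof}

\begin{lemma}\label{skeleton}
Some labeling is $r$-standard for all $r$. Every labeling has an $r$-standard translate for each $r$.
\end{lemma}

\begin{proof}
Take the true coordinates and $a=b=c=s$. Row $0$ has no active cells; give it $m=1$ and $z=0$. The active cells of a row $3^ku$, $3\nmid u$, are those found in the first paragraph of the previous proof. Give this row $m=u$, and give its cell in column $3^kt$ the counter $t$. Both rules hold.

For the second claim, Rule~1 provides a $1$-standard translate. Suppose a labeling is $(k+1)$-standard, and apply Lemma~\ref{row} to the row $3^k$. Regard $\delta$ and $\mu=m-1$ as integers; both are multiples of $3$. Rule~2 in this row says that
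\[
a(3^kt)=s(t+\delta),\qquad b(3^kt)=s(t+\delta+\mu),\qquad c(3^kt)=s(t+\delta-\mu),
\]
each whenever the argument of $s$ is not divisible by $9$. Move the labeling by the vector $(3^k\delta,3^k\mu)$. It stays $(k+1)$-standard, since both components are multiples of $3^{k+1}$. Moreover, now $a(3^kt)=b(3^kt)=c(3^kt)=s(t)$ whenever $9\nmid t$. So it is $(k+2)$-standard.
\end{proof}

We call the labeling built in the first paragraph of this proof the \emph{perfect skeleton}.

\subsection{Gates and Turns}

An active cell is a \emph{gate} if its counter is not divisible by $3$, and a \emph{turn} if its counter is $3$ or $6$. All remaining cells, active or not, are \emph{ordinary}. Let $\sigma_j=s(m)$, where $m$ is the residue carried by row $j$. Lemma~\ref{row} gives the following description.
\begin{quote}
$(*)$\quad In an $r$-standard labeling, a row $j$ of rank $k\le r-2$ has its gates exactly on the columns of rank $k$, and its turns exactly on the columns of rank $k+1$. Also $\sigma_j=s(j)$.
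\end{quote}
By a \emph{gate of rank $k$} we mean a gate in such a row. The active cells of the row repeat the pattern
\[
\text{gate, gate, turn, gate, gate, turn, gate, gate, ordinary.}
\]
So if an interval of the row has $g$ gates and $h$ turns, then $|g-3h|\le4$. In the perfect skeleton, $(*)$ holds for all rows $j\ne0$, while row $0$ and column $0$ consist of ordinary cells.

\section{Proof: One Step per Rank}\label{sec:machine}

\subsection{The Machine}

We use a deterministic Turing machine with one two-way infinite tape, initially blank. It never halts and moves its head at every step. Its \emph{control} is the pair formed by its state and the scanned symbol. Let $q_k$ be the control at time $k$.

The machine enumerates $F$. Whenever a word appears, the machine copies it to a free part of the tape, passes over it once from left to right in a special state, and resumes the enumeration. (If $F$ is finite, it eventually idles forever.) For a control $q$, let $o(q)$ be the scanned symbol if the state is the special one and the symbol is in $\Sigma$. Otherwise let $o(q)=\#$. Put $o_k=o(q_k)$. Then
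\begin{quote}
$o_0=\#$, and the maximal blocks of letters in $o_0o_1o_2\ldots$ are exactly the words of $F$.
\end{quote}

Name the tape symbols by the even numbers $0,2,\ldots,B-1$, where $B$ is odd and $0$ is the blank. Read the two halves of the tape, starting next to the head, as base $B$ fractions $L$ (left) and $R$ (right). Let $Y_k=(L,R)\in[0,1]^2$ be this pair at time $k$; in particular $Y_0=(0,0)$.

A \emph{transition} is a pair of controls $(q,q')$ such that $q$ leads to the state of $q'$. The scanned symbol $f'$ of $q'$ is arbitrary; it is a guess. If $f$ is the symbol written under control $q$, define the affine map
\[
\Phi_{qq'}(L,R)=
\begin{cases}
\bigl((L+f)/B,\ BR-f'\bigr)&\text{if $q$ moves the head to the right,}\\
\bigl(BL-f',\ (R+f)/B\bigr)&\text{if $q$ moves the head to the left.}
\end{cases}
\]
Then $\Phi_{q_kq_{k+1}}(Y_k)=Y_{k+1}$. A wrong guess changes one coordinate of the result by at least $2$. Therefore
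\begin{equation}\label{guess}
\text{if $(q_k,q')$ is a transition and $\Phi_{q_kq'}(Y_k)\in[0,1]^2$, then $q'=q_{k+1}$.}
\end{equation}

\subsection{Densities}

The point $Y_k$ will be the average of vectors of bits written on the columns of rank $k$. An average always lies in $[0,1]^2$, so wrong guesses are excluded automatically. Below, $\|\cdot\|$ is the maximum norm.

\begin{description}
\item[Rule 3.] Each column carries a control and a vector $y\in\{0,1\}^2$. If $\bar\imath\ne0$, these are $q_0$ and $(0,0)$. Each row carries a transition $(q,q')$. Its gates lie on columns with control $q$, and its turns on columns with control $q'$.
\item[Rule 4.] Each cell stores a \emph{balance} $v\in\frac1B\Z^2$ with $\|v\|\le B+7$. Its right neighbor has balance $v+\Phi_{qq'}(y)$ if the cell is a gate, $v-3y$ if it is a turn, and $v$ otherwise.
\end{description}

\begin{lemma}\label{run}
In an $r$-standard labeling, every row of rank $k\le r-2$ carries the transition $(q_k,q_{k+1})$. The perfect skeleton can be extended so as to satisfy Rules~3 and~4.
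\end{lemma}

\begin{proof}
We show by induction on $k<r$ that all columns of rank $k$ carry $q_k$, and that the average of $y$ over those of them that lie in $[-N,N]$ tends to $Y_k$ as $N\to\infty$. By $(*)$ and Rule~3, this implies the first claim.

For $k=0$ the statement is part of Rule~3. Assume it for some $k\le r-2$, and look at the row $3^k$. It carries a transition $(q_k,q')$, and all columns of rank $k+1$ carry $q'$. Write $\Phi=\Phi_{q_kq'}$. Suppose the row has $g$ gates and $h$ turns in $[-N,N]$, and let $U$ and $V$ be the averages of $y$ over these gates and these turns. Since $\Phi$ is affine, the balance changes across this interval by $g\Phi(U)-3hV$. This quantity is bounded, $|g-3h|\le4$, and $U\to Y_k$. Hence $V\to\Phi(Y_k)$. But $V\in[0,1]^2$, so~\eqref{guess} gives $q'=q_{k+1}$, and the limit is $Y_{k+1}$.

For the second claim, number the columns of rank $k$ from left to right by the integers $t$. Give the $t$th one the control $q_k$ and the vector
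\[
y=\lfloor(t+1)Y_k\rfloor-\lfloor tY_k\rfloor\in\{0,1\}^2,
\]
where the integer part is taken coordinatewise. Give the rows of rank $k$ the transition $(q_k,q_{k+1})$. In an interval of such a row with $g$ gates and $h$ turns, the sums of $y$ over the gates and over the turns telescope. They equal $gY_k+\varepsilon$ and $hY_{k+1}+\varepsilon'$ with $\|\varepsilon\|,\|\varepsilon'\|\le1$. If $A$ is the linear part of $\Phi_{q_kq_{k+1}}$, the increments prescribed by Rule~4 add up to
\[
(g-3h)Y_{k+1}+A\varepsilon-3\varepsilon',
\]
which has norm at most $4+B+3$. So we may put $v=0$ in one cell of each row and continue by Rule~4 in both directions. The values carried by row $0$ and column $0$ are arbitrary.
\end{proof}

\section{Proof: Checking the Input}\label{sec:input}

Every gate of rank $k$ now knows the symbol $o_k$. A printed word occupies consecutive ranks, so we want chains of gates of consecutive ranks to see consecutive letters of the input. The gates in such a chain are far apart. We compensate for this by moving the input.

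\subsection{Sliding Letters}

\begin{description}
\item[Rule 5.] Each cell stores a letter $x(i,j)\in\Sigma$, and $x(i,j)=x(i-1-\sigma_j,\,j-1)$.
\end{description}
Define $d\colon\Z\to\Z$ by $d(0)=0$ and $d(j)-d(j-1)=\sigma_j$. The \emph{position} of a cell is
\[
\pos(i,j)=i-j-d(j).
\]
Rule~5 says precisely that $x(i,j)=\omega(\pos(i,j))$ for some sequence $\omega\in\Sigma^{\Z}$, the \emph{input}. Thus every row contains a shift of the input. (In the perfect skeleton, $d(j)$ for $j\ge0$ is the number of ones among the ternary digits of $j$.)

\begin{lemma}\label{walk}
Consider an $r$-standard labeling and let $k\le r-2$.
\begin{enumerate}
\item If $3^{k+1}\mid j$, then $d(j+3^k)=d(j)+1$.
\item If $r>k+3^{k+1}$, then every integer $p$ is the position of a gate of rank $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le t\le3^k$ we have $\sigma_{j+t}=s(j+t)=s(t)$ by $(*)$. In the sum of these signs, $s(t)$ cancels $s(3^k-t)$ for $t<3^k$, and $s(3^k)=1$ remains.

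For the second item, choose $\ell$ with $1\le\ell\le3^{k+1}$ and $3^{k+1}\mid p+\ell$. Put
\[
j=3^{k+\ell-1}+\dots+3^{k+1}+3^k,\qquad i=j+p+\ell .
\]
Applying the first item $\ell$ times gives $d(j)=\ell$, so $\pos(i,j)=p$. Both $i$ and $j$ have rank $k$, so this cell is a gate.
\end{proof}

\subsection{Wires}

Each cell stores a bit on each of its four sides, and neighbors agree on their common side. The bits should be thought of as traveling to the left and down.

\begin{description}
\item[Rule 6.] In an ordinary cell, $\text{left}=\text{right}$ and $\text{bottom}=\text{top}$. In a turn, $\text{left}=0$ and $\text{bottom}=\text{right}$. In a gate with control $q$ and letter $x$, we have $\text{bottom}=0$, and
\[
\text{left}=1\quad\Longleftrightarrow\quad o(q)=\#\ \text{ or }\ \bigl(\text{top}=1\text{ and }x=o(q)\bigr).
\]
\end{description}
The left bit of a gate is called its \emph{value}.

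\begin{figure}[ht]
\centering
\begin{picture}(300,92)
\put(90,15){\circle*{5}}
\put(90,70){\circle{5}}
\put(190,70){\circle*{5}}
\put(186,70){\vector(-1,0){92}}
\put(90,66){\vector(0,-1){47}}
\put(86,15){\vector(-1,0){36}}
\put(18,12){\small value}
\put(98,12){\small $G$: rank $k$, position $p$}
\put(80,78){\small turn}
\put(160,78){\small $G'$: rank $k-1$, position $p-1$}
\put(66,40){\small $3^{k-1}$}
\put(130,57){\small $3^{k-1}$}
\end{picture}
\caption{The wire between two gates}\label{fig:wire}
\end{figure}

\begin{lemma}\label{match}
In an $r$-standard labeling, let $G$ be a gate of rank $k\le r-2$ and position $p$. Let $w$ be the longest suffix of $o_0\ldots o_k$ without $\#$. The value of $G$ is $1$ if and only if $w$ occurs in $\omega$ ending at position $p$.
\end{lemma}

\begin{proof}
We use induction on $k$. By Lemma~\ref{run}, the control of $G$ is $q_k$. If $o_k=\#$, then $w$ is empty and the value is $1$; this covers $k=0$.

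Otherwise let $G=(i,j)$; see Figure~\ref{fig:wire}. The rows strictly between $j$ and $j+3^{k-1}$ have rank less than $k-1$, so by $(*)$ they meet column $i$ in ordinary cells. The cell $(i,\,j+3^{k-1})$ is a turn. The next active cell to its right is $G'=(i+3^{k-1},\,j+3^{k-1})$, a gate of rank $k-1$. Thus the top bit of $G$ is the value of $G'$. By Lemma~\ref{walk}, $G'$ has position $p-1$. So $G$ has value $1$ if and only if $\omega(p)=o_k$ and, by induction, the rest of $w$ occurs in $\omega$ ending at $p-1$.
\end{proof}

The last rule rejects a complete match.

\begin{description}
\item[Rule 7.] If a row carries $(q,q')$ with $o(q)\in\Sigma$ and $o(q')=\#$, then all its gates have value $0$.
\end{description}

\begin{lemma}\label{inputs}
The inputs of the labelings that satisfy Rules~1--7 are exactly the sequences that avoid $F$.
\end{lemma}

\begin{proof}
Suppose the input of a labeling contains a word $w\in F$. Choose $k$ such that $w$ is a maximal block of letters ending at $o_k$; then $o_{k+1}=\#$. By Lemma~\ref{skeleton} we may translate the labeling so that it becomes $r$-standard with $r>k+3^{k+1}$. This only shifts the input, so $w$ still occurs in it, ending at some position $p$. By Lemma~\ref{walk} there is a gate of rank $k$ with position $p$, and by Lemma~\ref{match} its value is $1$. Its row carries $(q_k,q_{k+1})$, so Rule~7 is violated.

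Conversely, let $\omega$ avoid $F$. Take the perfect skeleton, extend it by Lemma~\ref{run}, and put $x(i,j)=\omega(\pos(i,j))$. Define the values of the gates by induction on the rank. Gates of rank $0$ get the value $1$. The value of any other gate $G$ is given by Rule~6, with the value of $G'$ (Figure~\ref{fig:wire}) as the top bit. Next, each remaining left or right bit copies the left bit of the nearest gate or turn to its right. This determines the bottom bits of the turns. Finally, each remaining top or bottom bit copies the bottom bit of the nearest gate or turn above it. Bits traveling along row $0$ or column $0$ are set to $0$.

The top bit of each gate $G$ of positive rank is then indeed the value of $G'$, so Rules~1--6 hold and Lemma~\ref{match} applies. By that lemma, a violation of Rule~7 would give an occurrence in $\omega$ of a maximal block of letters, that is, of a word of $F$.
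\end{proof}

\subsection{Back to Tiles}\label{sec:tiles}

First we straighten the letters. Shift each row $j$ to the left by $j+d(j)$ cells. Every cell moves to the column given by its position, so column $p$ now contains only the letter $\omega(p)$. Rows $j$ and $j-1$ have moved relative to each other by $1+\sigma_j\in\{0,2\}$ cells, and this number can be read in every cell of row $j$. Each of our rules concerns nearby cells in at most two adjacent rows, so it becomes a local rule for the shifted labeling. Conversely, in a labeling that obeys the new rules $m$ is still constant along rows. It therefore defines $d$, and shifting the rows back gives a labeling that obeys Rules~1--7.

Now choose $D\ge2$ such that each new rule fits in a $(D\times D)$-window. Make a tile out of each labeled window in which no rule is violated. Its left, right, bottom and top colors are the window without its last column, first column, top row and bottom row, respectively. Matching colors then mean that overlapping windows agree, so tilings correspond exactly to labelings. The letter of a tile is the letter in the lower left cell of its window, which is determined by the bottom color. By Lemma~\ref{inputs}, this tile set satisfies Theorem~\ref{sim}, and the proof of Theorem~\ref{main} is complete. \qed

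\end{document}
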